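\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\MSS}{\mathsf{MS}_{\mathtt{sub}}}
\newcommand{\MSI}{\mathsf{MS}_{\mathtt{ins}}}
\newcommand{\MSD}{\mathsf{MS}_{\mathtt{del}}}
\newcommand{\AOS}{\mathsf{AOS}}

\title{A Short Proof of the Sensitivity Bounds for Lex-parse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One edit, or a change of the alphabet ordering, can multiply the size of the lex-parse of a string of length $n$ by $\Theta(\log n)$, and by no more [Nakashima et al., 2024].
We give a short, self-contained proof of this theorem.
The lower bounds for substitution, insertion, deletion and reordering all come from one fact: a singular factor of the Fibonacci word dictates the letters that follow it.
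They hold on two letters and for every large $n$.
The upper bounds come from counting substrings.
\end{abstract}

\section{Introduction}

A dictionary compressor describes a text by replacing pieces of it with pointers to other occurrences.
In the \emph{lex-parse} of Navarro, Ochoa and Prezza~\cite{NOP}, every pointer leads to a lexicographically smaller suffix.
The number $v$ of phrases therefore depends on the order of the suffixes, and a small change to the input can disturb this order in many places.

The \emph{sensitivity} of a compressor~\cite{AFI} is the largest factor by which such a change can enlarge its output.
Nakashima, K\"oppl, Funakoshi, Inenaga and Bannai~\cite{NKFIB} proved that the sensitivity of lex-parse is $\Theta(\log n)$ for each of the three edit operations and for reordering the alphabet.
To bound it from below for substitutions, they find the lexicographic predecessor at every phrase of an edited Fibonacci word.
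This takes nine lemmas, involving the Lyndon factorization of the Fibonacci word~\cite{Mel}, its significant suffixes, and results on its suffix array~\cite{KI}.
Reordering is handled by a separate induction.
Their upper bounds rest on the theorem of~\cite{NOP} that lex-parse approximates the smallest bidirectional macro scheme.

We prove the same theorem without finding any predecessor.
Call an occurrence of a string \emph{least} if no smaller suffix begins with that string.
A least occurrence cannot be copied, so many disjoint ones force many phrases.
Now a Fibonacci word without its last two letters ends with a product $\cdots S_5S_4S_3\,ba$ of singular words, and \emph{every} occurrence of $S_j$ in it is followed by $S_{j-1}\cdots S_3\,ba$.
Hence the suffix starting at the displayed $S_j$ is a prefix of all its competitors, and these occurrences are least under both orderings.
Enough least occurrences survive when the smaller letter is appended, whereas appending the larger letter leaves at most four phrases.
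This gives all four lower bounds.
Counting least occurrences gives the upper bounds as well.

The proof covers every large length and needs only two letters; in~\cite{NKFIB} the lengths are Fibonacci numbers and the inserted letter is a third one.
At the ends of Sections~\ref{sec:edit} and~\ref{sec:order} we also rederive the two exact phrase counts stated as theorems in~\cite{NKFIB}.
The sensitivity bounds do not depend on these counts.

\vspace*{0.25cm}

\noindent{\bf Related work.}
Our witness strings are slight variants of those in~\cite{NOP,NKFIB}, and the short parsings that we exhibit are taken or adapted from these papers.
In particular, the contrast between even and odd Fibonacci words is due to Navarro et al.~\cite{NOP}.
Singular words were introduced by Wen and Wen~\cite{WW}, who factorized the infinite Fibonacci word into them and described the gaps between their occurrences.
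Our Lemmas~\ref{lem:central} and~\ref{lem:forced} are classical in substance (see~\cite{WW} and the survey~\cite{Fici}), and we prove both.
What we add is their use as certificates for phrase boundaries of lex-parse.
The count in Section~\ref{sec:upper} adapts an argument of Raskhodnikova et al.~\cite{RRRS} for the Lempel--Ziv parsing.
The resulting relation between $v$ and the number of distinct substrings was already known by combining~\cite{KNP} with~\cite{NOP}.
More recently, Bannai et al.~\cite{Rev} used Fibonacci words to show that reversal can also enlarge $v$ by a logarithmic factor, and Shibata and Fujie~\cite{SF} found strings on which $v$ exceeds the size of the Lempel--Ziv parsing by such a factor.

\section{Preliminaries}

\subsection*{Strings}
The alphabet $\Sigma$ contains at least two letters, $a$ and $b$.
We write $\varepsilon$ for the empty string, $w[i..j]$ for the part of $w$ from position $i$ to position $j$, and $w[i..]$ for the suffix starting at $i$.
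An ordering $\prec$ of $\Sigma$ extends lexicographically to strings, with a proper prefix of a string counted as smaller than that string.

\subsection*{Lex-parse}
The lex-parse cuts $w$ into phrases from left to right.
A phrase starting at $i$ has length $\max\{1,\ell\}$, where $\ell$ is the length of the longest prefix that $w[i..]$ shares with its predecessor in the sorted list of suffixes ($\ell=0$ if there is none).
The number of phrases is $v(w,\prec)$, or $v(w)$ when the ordering is understood.

A non-empty occurrence $w[i..j]$ is \emph{copyable} if some suffix smaller than $w[i..]$ begins with the same string, and \emph{least} otherwise.
Each non-empty substring has exactly one least occurrence.
We will use two evident reasons for an occurrence of $u$ to be copyable:
\begin{itemize}
\item[(A)] another occurrence of $u$ is a suffix of $w$;
\item[(B)] it is followed by a letter $d$, and $uc$ occurs in $w$ for some letter $c\prec d$.
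\end{itemize}
The last item of the next lemma is the optimality of greedy parsing~\cite{NOP}.

\begin{lemma}\label{lem:least}
Let $w$ be a non-empty string.
\begin{enumerate}
\item An occurrence that contains a least occurrence is least.
\item A phrase extended by the next letter is least, and every least occurrence contains the first position of a phrase.
\item If $w$ has $p$ least occurrences of length at least two, no two of which share more than one position, then $v(w)\ge p+1$.
\item If $w$ can be cut into $p$ pieces, each copyable or a single letter, then $v(w)\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing a common prefix from two suffixes preserves their order.
So every part of a copyable occurrence is copyable, which is~(1).

Among the suffixes smaller than $w[i..]$, its predecessor shares the longest prefix with it.
Thus a phrase starting at $i$ is the longest copyable occurrence starting there, or a single letter if there is none.
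This gives the first half of~(2).
Together with~(1), it also shows that a least occurrence either is a one-letter phrase or crosses a boundary between phrases.
The rest of~(2) follows, and so does~(3), since occurrences crossing the same boundary share two positions.
In~(4), a phrase that starts in a piece reaches the end of that piece by~(1), so at most one phrase starts in each piece.
\end{proof}

\subsection*{Fibonacci words}
For $w\in\{a,b\}^n$ put
\[
h(w)=a\,g_1\,a\,g_2\,a\cdots g_n\,a,
\qquad\text{where } g_i=\begin{cases} b&\text{if } w[i]=a,\\ \varepsilon&\text{if } w[i]=b.\end{cases}
\]
This is the Fibonacci morphism followed by one more $a$.
The \emph{central words} are $C_3=\varepsilon$ and $C_{j+1}=h(C_j)$, so that $C_4=a$, $C_5=aba$ and $C_6=abaaba$.
Let $c_j=a$ for odd $j$ and $c_j=b$ for even $j$.

\begin{lemma}\label{lem:central}
For $j\ge3$ we have $C_{j+2}=C_j\,c_jc_{j+1}\,C_{j+1}=C_{j+1}\,c_{j+1}c_j\,C_j$.
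\end{lemma}
\begin{proof}
For $j=3$ all three strings are $aba$.
To pass from $j$ to $j+1$, apply $h$ and use $h(x\,ab\,y)=h(x)\,ba\,h(y)$ and $h(x\,ba\,y)=h(x)\,ab\,h(y)$.
\end{proof}

It follows that the strings $F_j=C_jc_jc_{j+1}$ satisfy $F_3=ab$, $F_4=aba$ and $F_{j+2}=F_{j+1}F_j$; they are the \emph{Fibonacci words}.
The \emph{singular words} are $S_j=c_jC_jc_j$ for $j\ge 3$.
Put $R_j=c_jC_{j+2}$ for $j\ge2$.
Then $R_2=ba$, and Lemma~\ref{lem:central} gives $R_j=S_jR_{j-1}$.
Hence
\[
R_j=S_jS_{j-1}\cdots S_3\,ba .
\]
By the same lemma, $C_k$ ends with $R_{k-3}$ for $k\ge6$.
This singles out disjoint occurrences of $S_{k-3},\dots,S_3$ in $C_k$, which we call \emph{marked}.
For example,
\[
C_9=abaababaabaa\;\underbrace{babaabab}_{S_6}\;\underbrace{aabaa}_{S_5}\;\underbrace{bab}_{S_4}\;\underbrace{aa}_{S_3}\;ba .
\]

\begin{lemma}\label{lem:forced}
For $j,k\ge3$, every occurrence of $S_j$ in $C_k$ begins an occurrence of $R_j$ in $C_k$.
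\end{lemma}
\begin{proof}
The $a$'s of $h(w)$ stand for the $|w|+1$ boundaries before, between and after the letters of $w$, and the gaps between them spell out $w$.
Since $h(u)$ begins and ends with $a$, each occurrence of $h(u)$ in $h(w)$ comes from an occurrence of $u$ in $w$.
If the former is preceded (or followed) by a letter, the latter is preceded (or followed) by the opposite letter: an adjacent $b$ is a gap that encodes $a$, and an adjacent $a$ means an empty gap, which encodes $b$.

We use induction on $j$; as $C_3$ is empty, we may assume $k\ge4$.
An occurrence of $S_3=aa=h(b)$ in $C_k$ comes from a $b$ in $C_{k-1}$.
Every $b$ in a central word is followed by $a$, and $h(ba)=aaba=R_3$.
This settles $j=3$.
Next, an occurrence of $C_{j+1}$ in $C_k$ with $c_{j+1}$ on both sides comes from an occurrence of $C_j$ in $C_{k-1}$ with $c_j$ on both sides.
By induction this $C_j$ extends to the right to $C_{j+2}$.
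Its image therefore extends to $C_{j+3}$, as required.
\end{proof}

\subsection*{Sensitivity of lex-parse}
We keep the notation of~\cite{NKFIB}.
For a fixed ordering, $\MSS(v,n)$ is the maximum of $v(w_2)/v(w_1)$ over all $w_1\in\Sigma^n$ and all $w_2$ obtained from $w_1$ by one substitution.
One insertion or one deletion gives $\MSI(v,n)$ or $\MSD(v,n)$ instead.
Finally, $\AOS(v,n)$ is the maximum of $v(w,\prec_2)/v(w,\prec_1)$ over all $w\in\Sigma^n$ and all orderings $\prec_1,\prec_2$ of $\Sigma$.

\section{Upper bounds}\label{sec:upper}

One count serves for all four operations.

\begin{theorem}\label{thm:upper}
Each of $\MSS(v,n)$, $\MSI(v,n)$, $\MSD(v,n)$ and $\AOS(v,n)$ is $O(\log n)$.
\end{theorem}
\begin{proof}
Let $w_2$ arise from $w_1$ by at most one edit, and let $v_1,v_2$ be the sizes of their lex-parses under any two orderings.
By Lemma~\ref{lem:least}(2), $w_1$ has at most $mv_1$ least occurrences of length $m$, that is, at most $mv_1$ distinct substrings of length $m$.
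An edit creates at most $m$ new ones (cf.~\cite{AFI}).
So $w_2$ has at most $m(v_1+1)$ least occurrences of length $m$.

Fix an integer $\ell\ge1$, and suppose that $q$ phrases of $w_2$ have length in $[\ell,2\ell)$.
Discard the first and the last two of them.
For each remaining one, starting at $p$ say, take the $\ell$ windows of length $3\ell$ that start at $p-\ell+1,\dots,p$.
The discarded phrases ensure that the windows lie within $w_2$.
All the windows start at different positions, because the phrases start at least $\ell$ apart.
Each window contains its phrase and the next letter, and so is least by Lemma~\ref{lem:least}(1,\,2).
Hence $(q-3)\ell\le3\ell(v_1+1)$, or $q\le3v_1+6$.
Summing over $\ell=1,2,4,\dots$ gives
\[
v_2\le(3v_1+6)(1+\log_2|w_2|). \qedhere
\]
\end{proof}

At most $v_1$ phrases have length $|w_2|/v_1$ or more, so the sum can be stopped there.
This yields the finer bound $v_2/v_1\in O(\log(2+n/v_1))$.

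\section{Lower bounds for edit operations}\label{sec:edit}

\begin{theorem}\label{thm:edit}
For every $n\ge7$, each of $\MSS(v,n)$, $\MSI(v,n)$ and $\MSD(v,n)$ is at least $(\log_2n-3)/12$, already on two letters.
\end{theorem}

We append a short string $t$ to $C_k$, and prepend a run of $b$'s to adjust the length.
From now on $k\ge6$, and $c$ and $d$ denote the smaller and the larger of the letters $a,b$.

\subsection*{(1)~Appending the larger letter}

\begin{lemma}\label{lem:few}
If $t\in\{d,dc\}$, then $v(C_kt)\le4$ and $v(b^mC_kt)\le6$ for all $m\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:central}, $C_k=P\,cd\,Q=Q\,dc\,P$ with $\{P,Q\}=\{C_{k-2},C_{k-1}\}$.
Cut
\[
C_k\,d=Qd\cdot c\cdot P\cdot d,\qquad C_k\,dc=Qdc\cdot P\cdot d\cdot c .
\]
The first piece $Qt$ is copyable by~(A), as $C_k$ ends with $Q$.
The piece $P$ is copyable by~(B), as $C_k$ begins with $Pc$.
Both reasons remain valid after $b^m$ is prepended.
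The run itself needs at most two pieces, since for $m\ge2$ one of its two occurrences of $b^{m-1}$ is copyable.
Apply Lemma~\ref{lem:least}(4).
\end{proof}

\subsection*{(2)~Appending the smaller letter}

\begin{lemma}\label{lem:many}
Let $t\in\{\varepsilon,c,cc,cd\}$ and $3\le j\le k-3$.
Among the suffixes of $C_kt$ that begin with an occurrence of $S_j$ lying inside $C_k$, the one at the marked occurrence is the smallest.
\end{lemma}
\begin{proof}
The suffix at the marked occurrence is $R_jt$.
By Lemma~\ref{lem:forced}, any other is $R_jyt$ for a non-empty suffix $y$ of $C_k$.
In $C_k$ every $b$ is followed by $a$, and every $aa$ by $b$ (Lemma~\ref{lem:forced} for $j=3$).
As $R_j$ ends with $a$, the string $y$ begins with $ab$ or $ba$.
Thus $t\preceq cd\preceq yt$, and $t\ne yt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Name the letters so that $a\prec b$.
Take the largest $k$ with $|C_k|<n$, and choose $m$ so that $U=b^mC_k$ has length $n-1$.
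Since $|h(w)|\le2|w|+1$, we have $n\le|C_{k+1}|<2^{k-2}$.

Let $t\in\{\varepsilon,a,ab\}$, and let $j$ be odd with $5\le j\le k-3$.
Every occurrence of $S_jS_{j-1}$ in $Ut$ has its $S_j$ inside $C_k$, because $S_j$ begins with $a$ and $|S_{j-1}|\ge|t|$.
By Lemma~\ref{lem:many}, the marked $S_j$ and $S_{j-1}$ together form a least occurrence.
These $\lfloor k/2\rfloor-3$ occurrences are disjoint, so Lemma~\ref{lem:least}(3) gives
\begin{equation}\label{eq:many}
v(U),\ v(Ua),\ v(Uab)\ \ge\ \lfloor k/2\rfloor-2\ \ge\ (\log_2n-3)/2 .
\end{equation}
The three strings arise from $Ub$ by a deletion, a substitution and an insertion, respectively.
The string $Ub$ has length $n$, and $v(Ub)\le6$ by Lemma~\ref{lem:few}.
\end{proof}

\subsection*{Lex-parse of the edited Fibonacci word}
For even $k$, replacing the last $b$ of $F_k=C_kba$ by $a$ gives $T_k=C_kaa$.
This is the string analyzed in~\cite{NKFIB}, and its exact size also follows from Lemma~\ref{lem:many}.

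\begin{theorem}\label{thm:exactedit}
If $k\ge6$ is even and $a\prec b$, then $v(T_k)=k-2$.
\end{theorem}
\begin{proof}
Take the $k-5$ marked occurrences, and extend those of odd index by the next letter, which is $b$.
All these strings end with $b$, so they occur only inside $C_k$, and the chosen occurrences are least by Lemma~\ref{lem:many}.
In the suffix $baaa$, the initial $ba$ and the final $aa$ are least too, since $baaa$ and $aa$ are the smallest suffixes beginning with them.
Lemma~\ref{lem:least}(3) gives $v(T_k)\ge k-2$.

For even $i\ge4$, Lemma~\ref{lem:central} gives $C_{i+2}=C_i\,ba\,C_{i+1}$ and $C_{i+1}=C_{i-1}\,ab\,C_i=C_i\,ba\,C_{i-1}$.
Starting from $C_k=C_{k-1}\,ab\,C_{k-2}$, we obtain $k-2$ pieces
\[
T_k=C_{k-1}a\cdot\prod_{i=k-4,\,k-6,\,\dots,\,4}\bigl(bC_i\cdot baC_{i-1}a\bigr)\cdot b\cdot aa\cdot a .
\]
Each piece $u$ before the last three is followed by $b$.
Also $ua$ occurs in $T_k$, because $C_k$ ends with $C_{k-1}$ and with $C_{i+1}$, hence with $bC_i$ and $baC_{i-1}$.
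These pieces are copyable by~(B), and $aa$ is copyable by~(A).
Apply Lemma~\ref{lem:least}(4).
\end{proof}

\section{Lower bounds for Alphabet-Ordering}\label{sec:order}

Reordering needs no new construction.

\begin{theorem}\label{thm:order}
For every $n\ge7$, $\AOS(v,n)\ge(\log_2n-3)/12$, already on two letters.
\end{theorem}
\begin{proof}
Take the string $Ua$ from the proof of Theorem~\ref{thm:edit}.
Under $a\prec b$ it satisfies~\eqref{eq:many}.
Under $b\prec a$ it has at most six phrases by Lemma~\ref{lem:few}.
\end{proof}

By Theorems~\ref{thm:upper}, \ref{thm:edit} and~\ref{thm:order}, all four sensitivities are $\Theta(\log n)$.

\subsection*{Lex-parse of the Fibonacci words}
It remains to recover the exact sizes for $F_k$ under both orderings~\cite{NOP,NKFIB}.
Recall that $c\prec d$, and that $F_k$ ends with $ab$ for odd $k$ and with $ba$ for even $k$.

\begin{theorem}\label{thm:exactorder}
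Let $k\ge6$.
If $F_k=C_kdc$, then $v(F_k)=4$.
If $F_k=C_kcd$, then $v(F_k)=\lceil k/2\rceil+1$.
\end{theorem}
\begin{proof}
Let $F_k=C_kdc$.
Each of the last two letters is a least occurrence, hence a phrase.
The prefix $C_k$ is not a phrase, because it has no other occurrence: it begins with $ab$, whereas positions $2$ and $3$ of $F_k$ begin with $ba$ and $aa$.
So $v(F_k)\ge4$, and Lemma~\ref{lem:few} gives equality.

Let $F_k=C_kcd$.
By Lemma~\ref{lem:central}, $C_k=F_{k-2}C_{k-1}$ and $C_{j+1}=F_jC_{j-1}$ for $j\ge4$.
Hence
\[
F_k=\begin{cases}
F_{k-2}\cdot(F_{k-2}\cdot F_{k-4}\cdots F_5)\cdot a\cdot a\cdot b&\text{for odd $k$,}\\
F_{k-2}\cdot(F_{k-2}\cdot F_{k-4}\cdots F_4)\cdot b\cdot a&\text{for even $k$.}
\end{cases}
\]
Each $F_j$ here is also a suffix of $F_k$, and so is copyable by~(A).
Thus $v(F_k)\le\lceil k/2\rceil+1$.

For the converse consider $S_j$ with $j=k-3,k-5,\dots$ and $j\ge3$.
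It ends with $d$, so an occurrence not inside $C_k$ would be a suffix of $F_k$.
This is impossible: for odd $k$ the strings $S_j$ and $F_k$ end with $bab$ and $aab$, and for even $k$ with $aa$ and $ba$.
By Lemma~\ref{lem:many}, the marked occurrences of these $S_j$ are least.

For odd $k$ there are $(k-5)/2$ of them, and the last is followed by the suffix $aabaab$.
This suffix holds three more least occurrences: the initial $aaba$ (by Lemma~\ref{lem:many} for $j=3$), the last $aa$ (every $aa$ in $F_k$ is followed by $b$), and the final $ab$.
For even $k$ there are $(k-4)/2$, and the last is followed by the suffix $baba$.
This holds two more: $bab$ (every $b$ in $F_k$ is followed by $a$) and the final $ba$.
In both cases Lemma~\ref{lem:least}(3) applies with $p=\lceil k/2\rceil$.
\end{proof}

\end{document}
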